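\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Genin's hyperbolic outer billiard: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Genin's theorem that the outer billiards obtained from
a square by the secant area construction are hyperbolic. One lemma about a
square lattice replaces the classification of the orbits that reflect in
corners of the table.
\end{abstract}
\maketitle

\section{Introduction}

Outer billiards go back to Neumann \cite{Neu} and became widely known through
Moser \cite{Mo}; see \cite{Ta} for a survey. The first hyperbolic examples,
counterparts of the billiards of Bunimovich \cite{Bu}, were found by Genin
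\cite{Ge}. His tables are bounded by four arcs of hyperbolas and depend on a
parameter $a$. Each table lies inside an invariant square. For
$0<a<(3-\sqrt5)/8$ he showed that almost every orbit in the square that touches
an arc has non-zero Lyapunov exponents. The motion on the boundary of the square,
and of other polygons, was later studied by Yao \cite{Ya}. We know of no other
proof of Genin's theorem.

The proof in \cite{Ge} applies Wojtkowski's criterion \cite{Wo1,Wo2} to an
explicit cone field. Most of the work concerns orbits that reflect in corners of
the table between two reflections in arcs. The cones are compared with auxiliary
cones on the boundary of the square, the phase space is cut into polygons
according to itineraries, and passages through one, two and three corners are
examined on separate diagrams.

We prove the same theorem, for the same cone field, without these steps. The
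half-turns about the four corners and about the center of the square all belong
to one discrete group. The two ends of a passage through corners are equivalent
under this group, and nothing else about the passage is needed, not even its
length. The restriction on $a$ acquires a simple meaning: a certain rectangle of
area $4a$ is too small to hold a cell of the lattice $(1-4a)\mathbf Z^2$. The
endpoint $a=(3-\sqrt5)/8$ is covered as well.

The cone field, the treatment of successive reflections in one arc, and the idea
of comparing the order of two points of tangency on an arc are due to Genin. He
also uses the fact that the half-turns about three corners compose to the
half-turn about the fourth. The lattice generated by half-turns about vertices is
a standard tool for outer billiards about rational polygons \cite{Ta}. What is
new here is Lemma \ref{lattice} and the reduction to it. We use no result of
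\cite{Ge}.

After recalling the outer billiard map we describe the table and then the cone
field. The theorem is stated and proved in Section \ref{hyp}.

\section{Outer billiards}

\begin{definition}
Let $B\subset\mathbf R^2$ be a strictly convex compact body, possibly with
corners. From a point $p\notin B$ draw the support ray that has $B$ on its left,
and let $p_*$ be its point of contact with $B$. The \emph{outer billiard map} is
$T(p)=2p_*-p$. We say that $p$ \emph{reflects} in $p_*$.
\end{definition}

The map $T$ is an area preserving homeomorphism of the exterior of $B$ \cite{Ta},
and it commutes with the rotations that preserve $B$. On an open set of points
reflecting in one corner, $T$ is the half-turn about that corner and $dT=-I$.

\section{Table construction}

Fix $0<a<1/4$ and put
$$b=4a,\qquad L=1-b.$$
The table is
$$B=\{(x,y)\in[0,1]^2:\ \min(x,1-x)\,\min(y,1-y)\ge a\}.$$
Its boundary consists of the open arc $H=\{xy=a,\ b/2<x<1/2\}$, the three images
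of $H$ under rotations of the square, and the four corners
\begin{equation}\label{corners}
\tfrac12(1,b),\qquad \tfrac12(2-b,1),\qquad \tfrac12(1,2-b),\qquad \tfrac12(b,1).
\end{equation}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=5]
\draw (0,0) rectangle (1,1);
\foreach \k in {0,90,180,270}
  {\draw[thick,rotate around={\k:(0.5,0.5)}]
   plot[domain=0.15:0.5,samples=40] (\x,{0.075/\x});}
\draw (0,0.4286) node[left]{$b/t$} -- (0.7,0) node[below]{$t$};
\fill (0.14,0.3429) circle (0.008) node[below]{$p$};
\fill (0.35,0.2143) circle (0.008) node[above right]{$p_*$};
\fill (0.56,0.0857) circle (0.008) node[right]{$\ T(p)$};
\node at (0.5,0.52) {$B$};
\end{tikzpicture}
\caption{The table and the chord $\ell_t=1$}
\end{figure}

The tangent lines of the branch $xy=a$, $x>0$, are the lines $\ell_t=1$, where
$$\ell_t(x,y)=\frac xt+\frac{ty}b,\qquad t>0.$$
Such a line meets the axes at $(0,b/t)$ and $(t,0)$ and touches the hyperbola
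midway between them. It touches $H$ exactly when $b<t<1$. The support lines at
the corner $\frac12(1,b)$ join $(0,h)$ to $(1,b-h)$, where $0\le h\le b$. So
every support line of $B$ cuts area $2a$ from the square, which means that $B$ is
the table given by the secant area construction in \cite{Ge}. Moreover, the
resulting chord of the square is bisected by its point of contact. Hence
$D=(0,1)^2\setminus B$ is invariant under $T$ and $T^{-1}$.

Let $R\subset D$ be the set of points reflecting in $H$. Parametrize the chords by
$$\Phi(t,s)=\Bigl((1+s)\frac t2,\ (1-s)\frac b{2t}\Bigr),\qquad -1<s<1.$$
Then $R$ consists of the points $\Phi(t,-s)$ with $b<t<1$, $0<s<1$, and
\begin{equation}\label{map}
T(\Phi(t,-s))=\Phi(t,s).
\end{equation}

Let $z=(x,y)$ satisfy $x,y>0$ and $xy<a$. The equation $\ell_t(z)=1$ is quadratic
in $t$, with two positive roots $t_-(z)<t_+(z)$ whose product is $bx/y$, and
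\begin{equation}\label{visible}
\ell_t(z)\le1\iff t_-(z)\le t\le t_+(z).
\end{equation}
For $z=\Phi(t,s)$ the roots are $t$ and $t(1+s)/(1-s)$. Thus $t=t_+(z)$ if $s<0$,
and $t=t_-(z)$ if $s>0$. It follows that $t_-(T(p))=t_+(p)$ for $p\in R$, and that
\begin{equation}\label{regions}
z\in R\iff b<t_+(z)<1,\qquad z\in T(R)\iff b<t_-(z)<1.
\end{equation}

\section{Cone field}

Let $A$ be the union of $R$ and its three rotated copies, and let
$D_h=\bigcup_{k\in\mathbf Z}T^k(A)$. This is the open invariant set of points of
$D$ whose orbits touch an open arc at least once. We discard two null sets of
orbits: those meeting one of the eight segments that form $\partial A\cap D$, and
those that do not visit $A$ infinitely often in forward time. The second set is
null by the Poincar\'e recurrence theorem.

For $p=(x,y)\in R$ put $u(p)=(x,-y)$ and $v(p)=p-p_*$, and define
$$C(p)=\{\alpha u(p)+\beta v(p):\ \alpha\beta>0\}.$$
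Extend $C$ to $A$ by the rotations of the square. For $p\in D_h\setminus A$ put
$C(p)=C(p')$, where $p'$ is the first point of $A$ on the forward orbit of $p$.
Since $dT=-I$ outside $A$, this is the pull-back of $C(p')$. The measurable cone
field so obtained is the one in \cite{Ge}.

Call $-w_2/w_1\in\mathbf R\cup\{\infty\}$ the \emph{steepness} of a non-zero
vector $w=(w_1,w_2)$. For a point $z=(x,y)$ write $m_z=y/x$.

\begin{lemma}\label{cones}
Let $p\in R$, $q=T(p)$ and $t=t_+(p)$. A non-zero vector lies outside $C(p)$
exactly when its steepness is in $[b/t^2,m_p]$. It lies in $dT_pC(p)$ exactly
when its steepness is in $(m_q,b/t^2)$.
\end{lemma}

\begin{proof}
We have $t\,\partial_t\Phi=(x,-y)$, and $v(p)$ is a negative multiple of
$\partial_s\Phi=\frac12(t,-b/t)$. Differentiating \eqref{map} shows that $dT_p$
sends $u(p)$ to $u(q)=(q_1,-q_2)$ and $v(p)$ to $-v(p)$. The vectors $u(p)$,
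$-v(p)$, $u(q)$ point into the open fourth quadrant and have steepnesses
$m_p>b/t^2>m_q$. The complement of $C(p)$ is the closed double cone spanned by the
first two, and $dT_pC(p)$ is the open double cone spanned by the last two.
\end{proof}

\section{Hyperbolicity}\label{hyp}

\begin{theorem}\label{main}
Let $0<a\le(3-\sqrt5)/8$. Then the cone field $C$ is eventually strictly
preserved by $T$ on $D_h$, and the Lyapunov exponents of $T$ are non-zero almost
everywhere in $D_h$.
\end{theorem}

The terminology is as follows.

\begin{definition}
A field $C$ of open double cones is \emph{preserved} at $p$ if
$dT_pC(p)\subset C(T(p))$. It is \emph{strictly preserved} at $p$ if the closure
of $dT_pC(p)$ lies in $C(T(p))\cup\{0\}$. It is \emph{eventually strictly
preserved} if it is preserved almost everywhere and almost every forward orbit
contains a point where it is strictly preserved.
\end{definition}

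The same words apply to any matrix function in place of $dT$. As in \cite{Ge}, we
pass from cones to exponents by the following criterion.

\begin{theorem}[Wojtkowski \cite{Wo1}; see also \cite{Wo2}]\label{woj}
Let $T$ be an invertible measure preserving map of a probability space $X$, and
let $M:X\to SL(2,\mathbf R)$ be measurable with $\log\|M\|$ integrable. If $M$
eventually strictly preserves a measurable cone field, then for almost every $p$
$$\lim_{n\to\infty}\frac1n\log\|M(T^{n-1}p)\cdots M(p)\|>0.$$
\end{theorem}

We take $X=D_h$ with normalized area and $M=dT$. Since
$\det d\Phi(t,s)=-sb/2t$, formula \eqref{map} gives $\det dT=1$ and
$\|dT\|=O(1/s)$ on $R$, where the area element is $(sb/2t)\,dt\,ds$. Outside $A$
we have $dT=-I$. So $\|dT\|$ is integrable, and hence so is its
logarithm.\footnote{In \cite{Ge} the differential is said to be bounded. In fact
it grows like $1/s$ near the arcs, which does no harm.}

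It remains to study the cones. The hypothesis on $a$ is equivalent to
\begin{equation}\label{small}
b\le L^2,
\end{equation}
and in particular $b<L$. Let $G$ be the group of all maps
$$z\mapsto z+w\qquad\text{and}\qquad z\mapsto (b,b)+w-z,\qquad w\in L\mathbf Z^2.$$
Because $1=b+L$ and $2-b=b+2L$, the group $G$ contains the half-turns about the
four corners \eqref{corners}, as well as the half-turn $\sigma(z)=(1,1)-z$ about
the center of the square.

\begin{lemma}\label{lattice}
Assume \eqref{small}. If $q\in T(R)\setminus R$ and $r\in R\setminus T(R)$ lie in
the same orbit of $G$, then $t_+(r)<t_-(q)$.
\end{lemma}

\begin{proof}
Put $t=t_-(q)$ and $t'=t_+(r)$, and suppose that $t\le t'$. By \eqref{regions},
$$t_-(r)\le b<t\le t'<1\le t_+(q).$$
So by \eqref{visible} each of the two points lies on or below the chord of the
other:
\begin{equation}\label{below}
\ell_t(r)\le1=\ell_t(q),\qquad \ell_{t'}(q)\le1=\ell_{t'}(r).
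\end{equation}

Suppose first that $d=r-q\in L\mathbf Z^2$. Then $d\ne0$ and
$\ell_t(d)\le0\le\ell_{t'}(d)$. Both linear forms have positive coefficients, so
$d$ is neither horizontal nor vertical, and $|d_1d_2|\ge L^2$. But by
\eqref{below} both points lie in the open rectangle $(0,t)\times(0,b/t)$, so
$|d_1d_2|<b$. This contradicts \eqref{small}.

Otherwise $q+r=(b+iL,b+jL)$ with integers $i,j$. Both coordinates are positive and
$b<L$, so $i,j\ge0$. Each of $q,r$ lies on a chord whose two intercepts exceed
$b$, and therefore satisfies $x+y>b$. Thus $(i,j)\ne(0,0)$, and $q+r$ is
coordinatewise at least $(1,b)$ or at least $(b,1)$. As $b<t<1$, we get
$$\ell_t(q+r)\ge\min\Bigl(\frac1t+t,\ \frac bt+\frac tb\Bigr)>2,$$
which contradicts \eqref{below}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Outside $A$ the cone field is preserved by its definition. By symmetry it is
enough to consider $p\in R$. Put $q=T(p)$ and $t=t_+(p)=t_-(q)$. By Lemma
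\ref{cones}, the steepnesses of $dT_pC(p)$ fill the interval
$(m_q,b/t^2)$, where $m_q>0$.

If $q\in R$, the vectors outside $C(q)$ have steepness at most $m_q$. So the cone
field is preserved at $p$.

If $q\notin R$, we show that it is strictly preserved at $p$. Let $p'=T^n(p)$,
$n\ge1$, be the next visit to $A$, so that $C(q)=C(p')$. We must check that no
vector outside $C(p')$ has steepness in $[m_q,b/t^2]$. If $p'$ reflects in an arc
adjacent to $H$, all these vectors have negative steepness, because a quarter-turn
changes steepness $m$ to $-1/m$. Otherwise let $r$ be whichever of $p'$ and
$\sigma(p')$ lies in $R$. Then $C(r)=C(p')$, and $r$ lies in the $G$-orbit of $q$,
since all steps from $q$ to $p'$ are half-turns about corners. Also
$r\notin T(R)$, because $T^{-1}(p')$ and $p'$ do not reflect in the same arc: for
$n>1$ the former reflects in a corner, and for $n=1$ this is the assumption
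$q\notin R$. Lemma \ref{lattice} gives $t_+(r)<t$. Hence the vectors outside
$C(r)$ have steepness at least $b/t_+(r)^2>b/t^2$, as required.

Finally, no orbit stays in $R$ forever. Indeed, on $R$ the map \eqref{map} keeps
$xy=a(1-s^2)$, and hence $s$, constant, and it multiplies $x$ by $(1+s)/(1-s)>1$.
So almost every forward orbit in $D_h$ enters a copy of $R$ and then leaves it,
and at that step the cone field is strictly preserved. By Theorem \ref{woj} the
upper Lyapunov exponent is positive almost everywhere. The lower one is its
negative, since $\det dT=1$.
\end{proof}

\section{Conclusion}

The threshold in Theorem \ref{main} is exact for this cone field. To see this,
suppose that $L<\sqrt b<1$, and consider
$$p_0=\tfrac12(\sqrt b-L,\sqrt b+L)=\Phi(\sqrt b,-L/\sqrt b)\in R.$$
A point of $D$ reflects in the corner $\frac12(2-b,1)$ when
$|x-1+b/2|\le b(1/2-y)$. For $T(p_0)=\frac12(\sqrt b+L,\sqrt b-L)$ the strict form
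of this inequality reduces to $L<\sqrt b$. The next point $T^2(p_0)$ is on the
diagonal $x=y$. The mirror symmetry in the diagonal reverses time, so this point
reflects in $\frac12(1,2-b)$ and returns to $p_0$. For $p$ near $p_0$ we thus have
$r:=T^3(p)=T(p)+(-L,L)$. If $t=t_+(p)<\sqrt b$, then
$\ell_t(r)=1+L(t/b-1/t)<1$, so $t_+(r)>t$. Also $b/t^2<m_r$ by continuity. By
Lemma \ref{cones}, vectors of steepness slightly less than $b/t^2$ then lie in
$dT_pC(p)$ but not in $C(r)=C(T(p))$. So for $(3-\sqrt5)/8<a<1/4$ the cone field
fails to be preserved on an open set.

This does not decide whether the exponents are non-zero for those values of $a$.
Nor does our argument address ergodicity on $D_h$, or the tables built from other
polygons that are discussed in \cite{Ge}. For a general polygon the half-turns
about the corners of the table need not generate a discrete group.

\end{document}
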